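\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem-non}{Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textnormal{\texttt{OPT}}}

\title{Worst-Case-Optimal Contracts:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{principal-agent problems under uncertainty}, where all the principal knows about the agent's costs is that they lie in a set of diameter $\delta$. Bernasconi, Castiglioni, and Marchesi proved that a deterministic contract achieves regret at most $4\sqrt{2\delta}$, and that on some instances no menu of randomized contracts achieves less than $\sqrt{2\delta}/4$.

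We prove both bounds in a few lines each. For the upper bound, we design the contract for the \emph{most profitable} cost vector. This removes the need to compare optimal utilities across cost vectors, and it improves the bound to $2\sqrt{2\delta}$. For the lower bound, we average one inequality that holds for \emph{every} contract. This removes all the reductions to menus of a special form.
\end{abstract}

\section{Introduction}

In a \emph{principal-agent problem}~\citep{GH83}, an agent takes a costly hidden action, and a principal steers this choice by a \emph{contract} that attaches a payment to each outcome. An optimal contract typically leaves the agent indifferent between several actions. A tiny error about the agent's costs can therefore cause a large loss to the principal.

\citet{BCM24} ask how much of this loss can be avoided when the cost vector $c$ is only known to belong to an \emph{uncertainty set} $\cC$. They evaluate an offer $\Gamma$ by its \emph{regret}
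\[
\cR(\Gamma):=\sup_{c\in\cC}\big\{\OPT(c)-U(\Gamma,c)\big\},
\]
where $U(\Gamma,c)$ is the principal's utility and $\OPT(c)$ is the utility of a principal who knows $c$. Their main theorem says that, over instances in which $\cC$ has diameter $\delta$, the worst-case regret is of order $\sqrt\delta$, whether the principal uses one deterministic contract or a menu of randomized ones. The purpose of this paper is to simplify its proof.

\subsection{Our Contributions}

We prove the following statement from first principles (see Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower}).

\begin{theorem-non}[Informal]
Deterministic contracts guarantee regret $2\sqrt{2\delta}$ on every instance. For each $\delta\in[0,1/2]$, there is an instance on which every menu of randomized contracts has regret at least $\sqrt{2\delta}/4$.
\end{theorem-non}

\paragraph{The Upper Bound}
The tool, which is not new, is \emph{linearization}: handing the agent a small share of the principal's profit makes a contract robust to errors in the costs. \citet{BCM24} linearize the optimal contract of an arbitrary $c\in\cC$. This secures a utility close to $\OPT(c)$, whereas the benchmark is $\OPT(c')$ for the true cost vector $c'$. They close the gap with a continuity lemma for $\OPT$, which takes a second round of linearization and doubles the loss. We choose $c$ so that $\OPT(c)$ is as large as possible. The continuity lemma is then unnecessary, and the whole proof amounts to adding two incentive constraints.

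\paragraph{The Lower Bound}
We keep the two-type instance of \citet{BCM24} and replace its analysis. Their proof reduces an arbitrary menu in four steps: to two randomized contracts, to contracts that pay nothing on failure, to a single randomized contract, and to one supported on two specific contracts. It then solves a $2\times2$ game. Our proof uses none of these steps. It bounds the sum of the principal's utilities against the two types, directly for an arbitrary menu, and obtains the same constant.

\medskip
Two corollaries show that nothing is lost by arguing in this way. The contract can still be computed efficiently (Corollary~\ref{cor:compute}), and the H\"older continuity theorem of \citet{BCM24} still follows (Corollary~\ref{cor:holder}). We do not revisit their results on existence, on separations between classes of contracts, or on minimizing regret instance by instance.

\subsection{Related Works}

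We now indicate where the ingredients of the proof come from.

\paragraph{Works on Contracts Under Uncertainty}
The closest work is \citet{BCM24}. The model, the theorem, the use of linearization for uncertain costs, and the hard instance are all theirs, and we know of no later simplification of their proof. Menus of randomized contracts were introduced by \citet{CMG23}. \citet{Car15} studies a different kind of uncertainty, in which the agent may have actions unknown to the principal.

\paragraph{Works on Linearization}
\citet{CM16} refund a fraction of the principal's profit to make a contract robust to small modeling errors. \citet{DRT21} use the same operation to turn approximate incentive compatibility into exact one. \citet{BGCMG25} use it to guarantee $\OPT-2\sqrt\epsilon+\epsilon$ against an agent with known costs who plays any $\epsilon$-best response. Lemma~\ref{lem:lin} below is the version of this inequality found in \citet{BCM24}. We prove it in full and claim no credit for it.

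\paragraph{Related Results in Different Settings}
In pricing, linearization corresponds to discounting all prices by a common factor, an argument attributed to Nisan in \citet{BBHM05}; see also \citet{MP17} and \citet{HN25}. Our lower bound uses the textbook principle that a low-cost agent earns a rent because they can imitate a high-cost one~\citep{LM02}. \citet{BCM24} use this principle in their third reduction.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:model} recalls the model of \citet{BCM24}, and Section~\ref{sec:regret} recalls their notion of regret.

\subsection{Agents With Uncertain Costs}\label{sec:model}

An \emph{instance} consists of a set $A$ of $n$ actions, a set $\Omega$ of $m$ outcomes, a reward vector $r\in[0,1]^m$, a distribution $F_a$ over $\Omega$ for each $a\in A$, and a nonempty set $\cC\subseteq[0,1]^n$ of cost vectors, also called \emph{types}. Its \emph{uncertainty level} is $d(\cC):=\sup_{c,c'\in\cC}\|c-c'\|_\infty$. Some action is free for all types, so the agent is always willing to participate.

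A \emph{deterministic contract} is a vector $p\in\cP:=\mathbb{R}_+^m$. An agent of type $c$ plays a \emph{best response}, that is, an action $a$ maximizing $F_a\cdot p-c_a$, and breaks ties in the principal's favor. The principal then earns
\[
U(p,c):=F_a\cdot(r-p)\le1 .
\]
This definition makes sense for every $c\in\mathbb{R}^n$.

A \emph{randomized contract} $\gamma$ is a discrete distribution over $\cP$, and a \emph{menu} $\Gamma$ is a finite set of randomized contracts. Facing $\Gamma$, the agent selects some $\gamma\in\Gamma$, observes $p\sim\gamma$, and best responds to $p$. The selection maximizes the agent's expected utility, with ties again going to the principal, who earns $U(\Gamma,c):=\E_{p\sim\gamma}[U(p,c)]$.

\subsection{Regret}\label{sec:regret}

Let $\OPT(c):=\sup_{p\in\cP}U(p,c)$. The supremum is attained, although we do not need this.

\begin{definition}[Regret]
The \emph{regret} of a menu $\Gamma$ is $\cR(\Gamma):=\sup_{c\in\cC}\{\OPT(c)-U(\Gamma,c)\}$. The regret $\cR(p)$ of a deterministic contract is defined in the same way.
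\end{definition}

Regret is never negative, since $U(\Gamma,c)$ is an average of values $U(p,c)$. The zero contract earns at least $0$, so its regret is at most $1$.

\section{Worst-Case Regret Guarantees}\label{sec:main}

Section~\ref{sec:upper} gives the upper bound, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:cons} the two corollaries. Complete proofs are in Appendix~\ref{app:proofs}.

\subsection{Designing for the Most Profitable Type Is Enough}\label{sec:upper}

For $p\in\cP$ and $\alpha\in(0,1]$, the \emph{linearization} of $p$ is the contract $p^\alpha:=(1-\alpha)p+\alpha r\in\cP$.

\begin{restatable}{lemma}{lemLin}\label{lem:lin}
Let $\alpha\in(0,1]$, and let $c,c'\in\mathbb{R}^n$ satisfy $\|c-c'\|_\infty\le\alpha^2/2$. Then $U(p^\alpha,c')\ge U(p,c)-2\alpha$ for every $p\in\cP$.
\end{restatable}

Intuitively, whatever the principal can earn from \emph{one} type can be earned from \emph{all} types at once, up to a loss of $2\alpha$. Applied to the largest amount that can be earned from any type, this meets all the benchmarks $\OPT(c')$ simultaneously.

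\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
Every instance satisfies $\inf_{p\in\cP}\cR(p)\le2\sqrt{2\,d(\cC)}$.
\end{restatable}

\subsection{Menus and Randomization Do Not Improve the Rate}\label{sec:lower}

We use the following instances of \citet{BCM24}.

\begin{definition}[Hard instances]\label{def:hard}
Let $\delta\in[0,1/2]$ and $\alpha:=\sqrt{2\delta}$. The outcomes are \emph{success}, with reward $1$, and \emph{failure}, with reward $0$. The action \emph{work} always succeeds. The action \emph{shirk} succeeds with probability $1-\alpha$ and is free. There are two types: work costs $0$ for type $c^0$ and $\delta$ for type $c^1$. Thus $d(\cC)=\delta$.
\end{definition}

\begin{restatable}{proposition}{propLower}\label{prop:lower}
In the instance of Definition~\ref{def:hard}, every menu $\Gamma$ of randomized contracts satisfies $\cR(\Gamma)\ge\sqrt{2\delta}/4$.
\end{restatable}

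Intuitively, each contract offered to $c^1$ loses $\alpha$ over the two types together. Either $c^1$ shirks, which destroys $\alpha$ of reward, or the contract pays at least $\alpha/2$ on success, which $c^0$ can claim as well. An informed principal pays $\alpha/2$ only once.

\subsection{Computation and Dependence on the Uncertainty Level}\label{sec:cons}

There is no need to search $\cC$ for its most profitable type, because we can enlarge $\cC$ to a box and examine $n$ of its corners.

\begin{restatable}{corollary}{corCompute}\label{cor:compute}
Given $\ell\in\mathbb{R}^n$ and $w>0$ with $\cC\subseteq\ell+[0,w]^n$, a deterministic contract with regret at most $2\sqrt{2w}$ can be found by solving $n$ linear programs, each with $m$ nonnegative variables and $n-1$ further constraints.
\end{restatable}

Taking $\ell_a=\inf_{c\in\cC}c_a$ and $w=d(\cC)$ gives the bound of Theorem~\ref{thm:upper}. The construction of \citet{BCM24} needs only $d(\cC)$ and one type $c\in\cC$. With that information, we can take $\ell_a=c_a-d(\cC)$ and $w=2d(\cC)$. The resulting regret is at most $4\sqrt{d(\cC)}$, against their $4\sqrt{2\,d(\cC)}$.

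Finally, we record that Lemma~\ref{lem:lin} also yields their H\"older continuity theorem. Here the argument is essentially theirs, except that it does not require a regret-minimizing contract to exist.

\begin{restatable}{corollary}{corHolder}\label{cor:holder}
Let $\cC$ be convex and $c_0\in\cC$. For $s\in[0,1]$, let $\rho(s)$ be the infimum of the regret of deterministic contracts when the uncertainty set is $\cC_s:=\{sx+(1-s)c_0: x\in\cC\}$. Then
\[
0\le\rho(s+h)-\rho(s)\le4\sqrt{2h}\qquad\text{whenever } s,h\ge0 \text{ and } s+h\le1 .
\]
\end{restatable}

\appendix
\section*{Appendix}

The first three proofs below establish the main theorem. The last two concern the corollaries only.

\section{Proofs Omitted From Section~\ref{sec:main}}\label{app:proofs}

\lemLin*

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Suppose that type $c$ plays $a$ under $p$, and that type $c'$ plays $b$ under $p^\alpha$. Then
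\[
(F_a-F_b)\cdot p\ge c_a-c_b
\qquad\text{and}\qquad
(F_b-F_a)\cdot p^\alpha\ge c'_b-c'_a .
\]
Since $p^\alpha-p=\alpha(r-p)$, adding these gives $\alpha(F_b-F_a)\cdot(r-p)\ge-\alpha^2$. In other words, $F_b\cdot(r-p)\ge U(p,c)-\alpha$. As $U(p,c)\le1$, we conclude that
\[
U(p^\alpha,c')=(1-\alpha)\,F_b\cdot(r-p)\ge(1-\alpha)\big(U(p,c)-\alpha\big)\ge U(p,c)-2\alpha .\qedhere
\]
\end{proof}

\thmUpper*

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\alpha:=\sqrt{2\,d(\cC)}$. We may assume $\alpha\in(0,1]$: if $\alpha=0$ there is only one type, and if $\alpha>1$ the zero contract suffices. Let $M$ be the supremum of $U(p,c)$ over all $p\in\cP$ and $c\in\cC$. Every $c'\in\cC$ has $\OPT(c')\le M$, so Lemma~\ref{lem:lin} gives
\[
\cR(p^\alpha)\le M-U(p,c)+2\alpha\qquad\text{for all }p\in\cP,\ c\in\cC .
\]
The infimum of the right-hand side is $2\alpha$.
\end{proof}

\propLower*

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
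The case $\delta=0$ is trivial, so let $\delta>0$. Write $p=(p_1,p_2)$ for the payments on success and on failure. Work is a best response for $c^1$ exactly when $p_1-p_2\ge\delta/\alpha=\alpha/2$. Offering $(0,0)$ to $c^0$ and $(\alpha/2,0)$ to $c^1$ shows that
\begin{equation}\label{eq:opt}
\OPT(c^0)+\OPT(c^1)\ge2-\alpha/2 .
\end{equation}
On the other hand, every $p\in\cP$ satisfies
\begin{equation}\label{eq:point}
(1-p_1)+U(p,c^1)\le2-\alpha .
\end{equation}
Indeed, if $c^1$ works then both terms equal $1-p_1\le1-\alpha/2$, and if $c^1$ shirks then they are at most $1$ and $1-\alpha$.

Let $\gamma\in\Gamma$ be the choice of $c^1$. Type $c^0$ has no costs, and hence maximizes its expected payment. It could select $\gamma$ and always work, so it is paid at least $\E_{p\sim\gamma}[p_1]$. Therefore $U(\Gamma,c^0)\le\E_{p\sim\gamma}[1-p_1]$, and averaging \eqref{eq:point} over $\gamma$ yields
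\[
U(\Gamma,c^0)+U(\Gamma,c^1)\le2-\alpha .
\]
Subtracting this from \eqref{eq:opt} gives $2\cR(\Gamma)\ge\alpha/2$, that is, $\cR(\Gamma)\ge\sqrt{2\delta}/4$.
\end{proof}

\corCompute*

\begin{proof}[Proof of Corollary~\ref{cor:compute}]
If $w>1/2$, use the zero contract. Otherwise, let $\alpha:=\sqrt{2w}$. For $a\in A$, let $c^a$ be the corner of the box with $c^a_a=\ell_a$ and $c^a_b=\ell_b+w$ for $b\ne a$. Following \citet{GH83}, we solve one program for each action $a$: maximize $F_a\cdot(r-p)$ over $p\ge0$, subject to the $n-1$ linear constraints saying that $a$ is a best response to $p$ for $c^a$.

If $a$ is a best response to $p$ for some $c\in\cC$, then it is also one for $c^a$. Hence some program is feasible, and the largest optimal value $M'\le1$ satisfies $M'\ge\OPT(c)$ for all $c\in\cC$. Let $(a,p)$ attain $M'$. By tie-breaking, $U(p,c^a)\ge M'$. Every $c\in\cC$ has $\|c-c^a\|_\infty\le w$, so Lemma~\ref{lem:lin} gives $U(p^\alpha,c)\ge M'-2\alpha\ge\OPT(c)-2\alpha$.
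\end{proof}

\corHolder*

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Assume $h>0$. By convexity $\cC_s\subseteq\cC_{s+h}$, which gives the first inequality. Since $\rho\in[0,1]$, for the second one we may assume $\alpha:=\sqrt{2h}\le1$.

Each $c'=(s+h)x+(1-s-h)c_0\in\cC_{s+h}$ is within distance $h$ of $c:=sx+(1-s)c_0\in\cC_s$. Lemma~\ref{lem:lin}, applied from $c'$ to $c$ and to all contracts, gives $\OPT(c')\le\OPT(c)+2\alpha$. Applied from $c$ to $c'$, it gives $U(p^\alpha,c')\ge U(p,c)-2\alpha$ for every $p$. Thus the regret of $p^\alpha$ on $\cC_{s+h}$ exceeds the regret of $p$ on $\cC_s$ by at most $4\alpha$. Taking the infimum over $p$ completes the proof.
\end{proof}

\end{document}
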